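\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\IA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{On uniformly rational resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bogomolov and B\"ohning proved that small algebraic resolutions and big resolutions of nodal cubic threefolds are uniformly rational. We extend this to crepant and big resolutions of all rational $n$-folds $Y$ with canonical singularities (nodes, for big resolutions) such that $-K_Y\sim(n-1)H$, where $H$ is Cartier and $H^n\ge2$. We also prove uniform rationality for every Hironaka resolution of a rational cubic hypersurface with isolated singularities, for every smooth projective rational threefold with even canonical class, and for every smooth Fano threefold in the families known to be rational.
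\end{abstract}

\maketitle

\section{Introduction}

A complex variety $X$ is \emph{uniformly rational at} $x$ if some Zariski neighborhood of $x$ is isomorphic to an open subset of an affine space. It is \emph{uniformly rational} if this holds at every point. The notion goes back to Gromov \cite[p.~885]{Gro89}, who asked:

\begin{question}\label{qGromov}
Is every smooth rational variety uniformly rational?
\end{question}

The answer is yes for surfaces and for varieties with a torus action of complexity at most one \cite{LP19}, and the property survives blow-ups in smooth centers \cite{Gro89,BHSV08,BB14}. Banecki \cite{Ban25} proved that $X\times\IA^2$ is uniformly rational for every smooth rational $X$. His theorem gives no charts on $X$ itself.

Resolutions of singular rational varieties are natural test cases, since the charts of the smooth locus say nothing about the exceptional points. So one is led to

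\begin{question}\label{qRes}
Which resolutions of which singular rational varieties are uniformly rational?
\end{question}

The main result of Bogomolov and B\"ohning \cite[Section 3]{BB14} is that small algebraic resolutions and big resolutions of nodal cubic threefolds are. Their proof rests on the Finkelnberg--Werner classification of these cubics. Ciliberto and Zaidenberg \cite{CZ24} later found examples of nodal quartic double solids with uniformly rational small resolutions. We prove the following, where $n\ge3$ is the dimension.

\begin{itemize}
\item[(A)] Let $Y$ be a rational projective variety with canonical singularities and $-K_Y\sim(n-1)H$, where $H$ is Cartier and $H^n\ge2$. Then every crepant resolution of $Y$, projective or not, is uniformly rational. If $Y$ is nodal, so is its big resolution (Theorem \ref{tMain}).
\item[(B)] Every Hironaka resolution of a rational cubic hypersurface whose singular locus contains no line is uniformly rational (Theorem \ref{tCubic}).
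\item[(C)] Question \ref{qGromov} has a positive answer for all smooth projective threefolds whose canonical class is divisible by $2$ (Theorem \ref{tSpin}).
\item[(D)] Every smooth rational Fano threefold is uniformly rational, except possibly in the prime families of genus $4$ and $6$, in which we know of no rational member (Theorem \ref{tFano}).
\end{itemize}

The theorem of \cite{BB14} is the case of (A) in which $Y$ is a nodal cubic threefold. Statement (A) also covers all rational nodal quartic double solids, and all rational del Pezzo varieties of degree at least $2$ with canonical singularities. Neither (A) nor (C) assumes that $-K$ is nef. We do not decide Question \ref{qGromov} in general, nor whether \emph{every} resolution of a singular cubic is uniformly rational.

The paper is arranged as follows. Section \ref{sGeneral} introduces a class of singular points which is stable under the blow-ups of a Hironaka resolution and whose smooth members are uniformly rational. In Section \ref{sCubics} we show that cubics enter this class after at most one blow-up. In Section \ref{sIndex} the minimal model program reduces (A) and (C) to three kinds of varieties, which we treat directly. Section \ref{sFano} deals with Fano threefolds.

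\section{General theory}\label{sGeneral}

We work over $\CC$, and varieties are irreducible. Neighborhoods and local isomorphisms refer to the Zariski topology. A \emph{node} is an ordinary double point. The \emph{big resolution} of a nodal variety is the blow-up of its nodes.

\begin{example}\label{eKnown}
Smooth rational surfaces are uniformly rational, and hence so are locally trivial $\PP^r$-bundles over them.

Let $Z$ be a smooth cubic hypersurface of dimension at least $2$. Reflection in a general point of $Z$ carries a neighborhood of any given point isomorphically into any given dense open set \cite[Example 2.4]{BB14}. This argument does not use rationality. The same homogeneity property then holds for a locally trivial $\PP^r$-bundle over $Z$, with $r\ge0$. So such a bundle is uniformly rational as soon as it is rational.
\end{example}

\begin{proposition}[{\cite[p.~885]{Gro89}, \cite[Proposition 2.6]{BB14}}]\label{pBlowup}
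The blow-up of a uniformly rational variety in a smooth subvariety is uniformly rational.
\end{proposition}

\begin{lemma}\label{lDivisor}
A normal rational variety $X$ is uniformly rational at the general point of every prime divisor.
\end{lemma}

\begin{proof}
We may assume $X$ projective. Resolve a birational map $\PP^n\dashrightarrow X$ by blow-ups in smooth centers. This gives a birational morphism $P\to X$ with $P$ uniformly rational. It is an isomorphism over the complement of a subset of codimension at least $2$.
\end{proof}

The next definition extends uniform rationality to certain singular points. The hypersurfaces in it are known as suspensions; see \cite{KZ99}.

\begin{definition}
A variety is \emph{split} at a point if it is locally isomorphic there to a hypersurface
\[
\{uv=g\}\subset\IA^2\times B,
\]
where $B$ is uniformly rational and $g\neq0$ is a regular function on $B$. It is \emph{split} if it is split at every point.
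\end{definition}

Taking $g=1$ shows that a uniformly rational variety of positive dimension is split.

\begin{proposition}\label{pSplit}
Let $X$ be split.
\begin{itemize}
\item[(1)] The smooth locus of $X$ is uniformly rational.
\item[(2)] Let $Z\subsetneq X$ be a smooth closed subvariety contained either in the smooth locus or in the singular locus. Then $\Bl_ZX$ is split.
\end{itemize}
\end{proposition}

\begin{proof}
Both statements are local, so let $X=\{uv=g\}$.

(1) The sets $u\ne0$ and $v\ne0$ are isomorphic to $(\IA^1\setminus0)\times B$. At a smooth point with $u=v=0$ we have $dg\neq0$. After shrinking $B$, the variety $X$ is the chart $v=g/u$ of the blow-up of $\IA^1\times B$ in the smooth center $u=g=0$. Proposition \ref{pBlowup} applies.

(2) If $Z$ lies in the smooth locus, use (1) and Proposition \ref{pBlowup}. Otherwise $Z=0\times Z_0$, where $g$ and $dg$ vanish on the smooth subvariety $Z_0\subset B$. Thus $g\in I_{Z_0}^2$. Let $z_1,\dots,z_c$ generate $I_{Z_0}$ locally. We compute the strict transform of $X$ in the blow-up of $\IA^2\times B$ along $Z$.

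The $z_i$-chart is $\IA^2\times B_i$, where $B_i$ is the $z_i$-chart of $\Bl_{Z_0}B$ and $u=z_iu'$, $v=z_iv'$. The strict transform is $u'v'=g/z_i^2$. It is split because $B_i$ is uniformly rational.

The $u$-chart is $\IA^1\times W$, where $W$ is the $u$-chart of $\Bl_{0\times Z_0}(\IA^1\times B)$ and $v=uv'$. The strict transform is the graph $v'=g/u^2$. It is isomorphic to $W$, hence uniformly rational. The $v$-chart is symmetric.
\end{proof}

\begin{definition}
A \emph{standard resolution} is a sequence of blow-ups ending with a smooth variety, in which each center is smooth and irreducible and lies either in the smooth locus or in the singular locus of the variety being blown up.
\end{definition}

Hironaka's resolutions are standard, because the multiplicity is constant along an irreducible normally flat center. Big resolutions are standard too. By Proposition \ref{pSplit}, \emph{every standard resolution of a split variety is uniformly rational}.

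Our source of split points is the following lemma. Its proof is the projection argument behind Proposition \ref{pBlowup}. Banecki \cite[Section 2]{Ban25} used that argument for the same kind of singular center to produce a smooth chart; here we keep the whole blow-up.

\begin{lemma}\label{lLinear}
Let $a,b\in\CC[y_1,\dots,y_n]$, $n\ge2$, be nonzero and coprime, and let
\[
X=\{a(y)r+b(y)=0\}\subset\IA^n\times\IA^1.
\]
If no line $\{y\}\times\IA^1$ lies in $\Sing X$, then $X$ is split.
\end{lemma}

\begin{proof}
The variety $X$ is open in the blow-up of $\IA^n$ in the scheme $T=\{a=b=0\}$. It suffices to work over a point of $T$, say the origin. By hypothesis $da$ and $db$ do not both vanish there, so the tangent space $T_0T$ is a proper subspace.

Since $\dim T=n-2$, a general linear projection $\IA^n\to\IA^{n-1}$ is finite on $T$, and its kernel meets $T$ only at $0$ and is not tangent to $T$. Choose coordinates so that this projection forgets $y_n$, and put $A=\OO_{\IA^{n-1},0}$. The fiber of $T$ over $0$ is a reduced point, so $A\to\OO_{T,0}$ is surjective by Nakayama's lemma. Hence the ideal $I=(a,b)\OO_{\IA^n,0}$ contains an element $u=y_n-\varphi$ with $\varphi\in A$.

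The map $(y_1,\dots,y_{n-1},u)$ is a local isomorphism to $\IA^n$. The ideal $I$ has two generators and $u\notin\mathfrak m I$, so $I=(u,g)$. Reducing $g$ modulo $u$, we may take $g\in A$, and $g\ne0$ because $T$ has codimension $2$. The two charts of the blow-up are $\{uv=g\}$ and $\{u=gw\}$. The first is split, and the second is open in $\IA^n$.
\end{proof}

\section{Standard resolutions of cubic hypersurfaces}\label{sCubics}

Let $Y\subset\PP^{n+1}$ be an irreducible cubic hypersurface, $n\geq3$. If $Y$ has a double point, projection from that point shows that $Y$ is rational.

\begin{proposition}\label{pPoint}
Suppose that $Y$ is rational and that $\Sing Y$ contains no line. Then $\Bl_qY$ is split for every $q\in\Sing Y$.
\end{proposition}

\begin{proof}
If $q$ is a triple point, $Y$ is the cone over a cubic $Z$. This cubic is smooth, since a singular point of $Z$ would give a line in $\Sing Y$. Then $\Bl_qY$ is a locally trivial $\PP^1$-bundle over $Z$, and Example \ref{eKnown} applies.

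Let $q$ be a double point. The affine charts $\IA^{n+1}\subset\PP^{n+1}$ with origin $q$ cover $Y$. In such a chart $Y=\{F_2+F_3=0\}$, where $F_2$ and $F_3$ are nonzero coprime forms of degrees $2$ and $3$. Write a point as $rz$, where one coordinate of $z$ equals $1$. Then $\Bl_qY$ is covered by the hypersurfaces
\[
F_3(z)\,r+F_2(z)=0.
\]
A line $\{z\}\times\IA^1$ in the singular locus of this hypersurface would map to a line in $\Sing Y$. So Lemma \ref{lLinear} applies.
\end{proof}

\begin{theorem}\label{tCubic}
Let $Y\subset\PP^{n+1}$, $n\geq3$, be a rational cubic hypersurface whose singular locus contains no line, for instance one with isolated singularities. Then every standard resolution of $Y$ is uniformly rational.
\end{theorem}

\begin{proof}
If $Y$ is smooth, use Example \ref{eKnown} and Proposition \ref{pBlowup}. By Proposition \ref{pPoint}, $Y\setminus\{q\}$ is split for every singular point $q$. So if there are two singular points, $Y$ is split and we are done.

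Suppose that $q$ is the only singular point. As long as the centers avoid $q$, the variety is unchanged near $q$, and it is smooth and split elsewhere. The first center through $q$ is therefore $\{q\}$. After that blow-up the variety is split everywhere by Proposition \ref{pPoint}, and Proposition \ref{pSplit} finishes the proof.
\end{proof}

\begin{remark}
If $Y$ has a double point, one can drop all conditions on $\Sing Y$ and on the position of the centers, at the price of one factor $\IA^1$. Let $X$ be smooth and obtained from $Y$ by blow-ups in arbitrary smooth centers. Blowing up the same centers in $\PP^{n+1}$ embeds $X$ as a hypersurface in a uniformly rational variety. The birational map $(z,r)\mapsto(z,F_3r+F_2)$ takes this hypersurface to a hyperplane. Banecki \cite[Section 3]{Ban25} shows that if a smooth germ embeds in $\IA^{n+1}$ as a hypersurface Cremona equivalent to a hyperplane, then its product with $\IA^1$ is uniformly rational. Hence $X\times\IA^1$ is uniformly rational.
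\end{remark}

\section{Crepant and big resolutions in index $n-1$}\label{sIndex}

Throughout this section $n\ge3$. We first treat the varieties at which the minimal model program will stop.

\subsection{Quadric bundles}

For $n=3$, the statement about smooth points contained in the next lemma is in \cite[Section 3]{BB14}.

\begin{lemma}\label{lQuadric}
Let $V$ be an irreducible divisor of relative degree $2$ in a $\PP^n$-bundle over $\PP^1$. If $V$ is smooth in codimension $2$, then $V$ is split.
\end{lemma}

\begin{proof}
Let $\OO$ be the local ring of $\PP^1$ at a point, with parameter $t$. Over $\OO$, the divisor is given by a quadratic form $q(x_0,\dots,x_n)$ which is nonzero modulo $t$. The generic fiber is smooth in codimension $2$, so $q$ has rank at least $4$ over $\CC(t)$. Modulo $t$ the rank is at least $2$. Indeed, if $q=x_0^2+tq_1$, then $V$ is singular along $t=x_0=q_1=0$, which has codimension at most $2$.

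So the special fiber has a smooth point, and by Hensel's lemma it lifts to a $\CC[[t]]$-point. By Tsen's theorem the generic fiber has a smooth $\CC(t)$-point, so it is rational over $\CC(t)$. Its $\CC(t)$-points are therefore dense among its smooth $\CC((t))$-points. We obtain an isotropic vector in $\OO^{n+1}$ whose reduction is a smooth point of the special fiber.

This vector belongs to a hyperbolic pair. Thus in a suitable basis
\[
q=x_0x_1-q'(x_2,\dots,x_n),\qquad q'\ne0.
\]
The charts $x_0=1$ and $x_1=1$ are open in $\IA^n$. The other charts have the form $uv=g$.
\end{proof}

\subsection{Del Pezzo varieties}

Let $V$ be a projective $n$-fold with terminal singularities and $-K_V\sim(n-1)H$, where $H$ is ample and Cartier. Its degree is $d=H^n$. We use the following facts, due to Fujita; see \cite[Theorem 1.2 and Section 2.1]{KP23}.
\begin{itemize}
\item If $d\ge3$, then $H$ is very ample.
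\item If $d=2$, then $|H|$ defines a double cover of $\PP^n$ branched in a quartic.
\item If $d=1$, then $V$ is a sextic in $\PP(1^n,2,3)$.
\end{itemize}

We move points by reflections of curves of genus one. This idea appears in \cite{Gro89,BB14} for cubics and intersections of two quadrics, and in \cite{DKZ26} for smooth quartic double spaces, where it is used to prove ellipticity. At a node we apply it to nodal curves.

\begin{proposition}\label{pDelPezzo}
Suppose that $V$ is rational and $d\ge2$.
\begin{itemize}
\item[(1)] The smooth locus of $V$ is uniformly rational.
\item[(2)] If $x$ is a node of $V$, then $\Bl_xV$ is uniformly rational along the exceptional divisor.
\end{itemize}
\end{proposition}

\begin{proof}
Let $x$ be a smooth point or a node. Choose $s_1,\dots,s_{n-1}$ general among the sections of $H$ vanishing at $x$, and let $C$ be their zero scheme. We claim that $C$ is an integral curve which is smooth if $x$ is smooth, and whose only singularity is a node at $x$ otherwise.

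Suppose $d\ge3$. The $s_i$ have general differentials at $x$, which gives the asserted structure of $C$ at $x$. Away from $x$ the curve avoids $\Sing V$, and it is smooth by Bertini's theorem. The variety $V$ is not a cone with vertex $x$, since its multiplicity at $x$ is less than $d$. So projection from $x$ has $n$-dimensional image, and $C$ is irreducible by Bertini's theorem.

Suppose $d=2$. Then $C$ is the double cover of a general line through the image of $x$. If $x$ is smooth, the branch quartic has four simple zeros on this line. If $x$ is a node, it has a double zero at the image of $x$ and two simple zeros. This proves the claim. By adjunction $C$ has arithmetic genus one.

A general section $s_0$ of $H$ vanishes on $C$ at $d$ distinct smooth points, all different from $x$. Let $V'$ be the blow-up of $V$ at these points. Then
\[
\pi=(s_0:\dots:s_{n-1})\colon V'\to\PP^{n-1}
\]
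is a morphism whose fiber over $o=(1:0:\dots:0)$ is $C$. The exceptional divisors are sections of $\pi$. Since $V'$ is Cohen--Macaulay, $\pi$ is flat over a neighborhood of $o$, with integral fibers of arithmetic genus one.

Fix one of the $d$ points, say $c$. The corresponding section makes $\pi$ a Weierstrass family near $o$. Inversion in this family is an involution $\iota$ of a neighborhood of $C$ in $V'$. On the smooth locus of $C$ it is $y\mapsto2c-y$. By varying $s_0$, we can take for $c$ any point of $C$ outside a finite set.

(1) Let $U\subset V$ be the dense open set where $V$ is uniformly rational. The curves $C$ sweep out a dense subset of $V$, so we may assume that $C$ meets $U$. Choose $c$ with $2c-x\in U$. By Proposition \ref{pBlowup}, $V'$ is uniformly rational at $\iota(x)$. Hence $V$ is uniformly rational at $x$.

(2) Now $\iota$ fixes $x$ and is a local automorphism of $V$ at $x$. Let $Q$ be the nondegenerate quadratic form on $T=T_xV$ which defines the tangent cone. Let $\Pi=T_xC$ be the common kernel of the forms $d(s_i/s_0)$. It is a plane on which $Q$ is nondegenerate. As $C$ varies, these planes sweep out a dense subset of $T$. For $d=2$, they are the preimages of general lines under $T\to T\PP^n$.

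The differential $d\iota$ preserves $Q$ up to a scalar. It fixes each $d(s_i/s_0)$, so it preserves $\Pi$ and acts trivially on $T/\Pi$. It therefore preserves $\Pi^\perp\cong T/\Pi$ and acts trivially on it. In particular the scalar is $1$.

Choose a coordinate $\tau$ on the normalization of $C$ such that $0$ and $\infty$ lie over $x$. Then $\iota$ is $\tau\mapsto\tau(c)^2/\tau$. So $d\iota$ exchanges the two isotropic lines of $\Pi$, and it is the orthogonal reflection $r_v$ in the vector
\[
v=\partial_\tau-\tau(c)^{-2}\,\partial_{1/\tau}\in\Pi.
\]
Varying $c$ and $C$, we obtain $r_v$ for a dense set of $[v]\in\PP(T)$.

The exceptional divisor of $\Bl_xV$ is the quadric $E=\{Q=0\}\subset\PP(T)$, and $\iota$ acts on it by $r_v$. Fix $z\in E$. The point $r_v(z)$ is the second intersection of $E$ with the line through $z$ and $[v]$, so $[v]\mapsto r_v(z)$ dominates $E$. By Lemma \ref{lDivisor}, $\Bl_xV$ is uniformly rational along a dense open subset of $E$. One of our involutions moves $z$ into that subset.
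\end{proof}

\subsection{Extremal contractions}

For $H$ nef and big, the reduction below is due to Jahnke and Peternell \cite{JP08} in the smooth case; Kuznetsov and Prokhorov \cite{KP23} treat $\QQ$-factorializations of terminal del Pezzo varieties. We need it without positivity, and we derive it from three known results.

\begin{itemize}
\item[(a)] \cite[Theorem 1.1]{AT14}. Let $X$ be a projective $\QQ$-factorial terminal $n$-fold and $L$ an ample Cartier divisor. A birational contraction of a $(K_X+(n-2)L)$-negative extremal ray is the weighted blow-up of a smooth point with weights $(1,1,b,\dots,b)$.
\item[(b)] \cite[Theorem 5.1]{AW93}. Let $f$ be a fiber type contraction of a log terminal variety $X$, supported by $K_X+rL$ with $L$ an $f$-ample Cartier divisor. Then $L$ is $f$-free along each fiber of dimension less than $r+1$.
\item[(c)] \cite[Theorem 3.1.6]{BS95}. Let $F$ be a projective terminal $m$-fold with $-K_F\sim rL$, where $L$ is ample and Cartier. Then $r\le m+1$. If $r=m+1$, then $(F,L)=(\PP^m,\OO(1))$. If $r=m$, then $F$ is a quadric and $L$ is its hyperplane class.
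\end{itemize}

\begin{proposition}\label{pMMP}
Let $X$ be a rational projective $\QQ$-factorial terminal $n$-fold with $-K_X\sim(n-1)H$, where $H$ is Cartier. Then $X$ is obtained by successive blow-ups of smooth points from a variety $V$ of one of the following kinds:
\begin{itemize}
\item[(i)] a locally trivial $\PP^{n-2}$-bundle over a smooth rational surface;
\item[(ii)] a quadric bundle as in Lemma \ref{lQuadric};
\item[(iii)] a terminal del Pezzo variety of degree at least $H^n$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $X$ is rational, $K_X$ is not nef. Let $f\colon X\to S$ contract a $K_X$-negative extremal ray $R$. Then $H$ is $f$-ample, so $L=H+f^*A$ is ample for $A$ sufficiently ample on $S$. Moreover $(K_X+(n-2)L)\cdot R=-H\cdot R<0$.

Suppose $f$ is birational. By (a) it is a weighted blow-up, with discrepancy $1+(n-2)b$. A coordinate line $\PP(1,b)$ in the exceptional divisor $E$ has anticanonical degree $n-2+1/b$. Since $K_X$ is Cartier, $b=1$. So $f$ is the blow-up of a smooth point, and $H+E=f^*H_S$ for a Cartier divisor $H_S$. We have $-K_S\sim(n-1)H_S$ and $H_S^n=H^n+1$. Replace $X$ by $S$ and repeat. After finitely many steps $f$ has fiber type, and we put $V=X$.

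By (c), applied to a general fiber, $\dim S\le2$. If $S$ is a point, we are in case (iii).

Let $\dim S=2$. The general fiber is $(\PP^{n-2},\OO(1))$. A prime divisor which does not dominate $S$ is trivial on $R$, hence is a pullback from $S$. So no divisor is mapped to a point, and all fibers have dimension $n-2$. By (b), $H$ is $f$-free. Locally on $S$, choose $n-1$ sections of $H$ without common zeros. They define a finite morphism to $S\times\PP^{n-2}$ which is an isomorphism on general fibers. Since $S$ is normal, it is an isomorphism. As $V$ is smooth in codimension $2$, the surface $S$ is smooth. It is unirational, hence rational. This is case (i).

Let $\dim S=1$, so that $S=\PP^1$. The general fiber is a quadric, and $H$ is $f$-free by (b). We get a finite birational morphism from $V$ onto a divisor $V_0\subset\PP(f_*\OO_V(H))$ of relative degree $2$. We show that $V_0$ is normal. It is a hypersurface with normal generic fiber, so it suffices to check smoothness at the generic points of each fiber. This is clear for fibers of rank at least $2$.

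At a fiber of rank $1$, write the equation as $x_0^2+tq_1$, where $x_0,\dots,x_n$ is a local basis of $f_*\OO_V(H)$. Generic smoothness fails only if the equation has the form $x_0^2+tx_0l+t^2q_2$. In that case $x_0/t$ satisfies a monic equation, so it is a regular section of $H$ on the normal variety $V$. This is impossible for a member of a basis. Thus $V\cong V_0$, and we are in case (ii).
\end{proof}

\subsection{Crepant resolutions. Big resolutions}

We can now collect the results.

\begin{theorem}\label{tMain}
Let $Y$ be a rational projective variety of dimension $n\ge3$ with canonical singularities. Suppose that $-K_Y\sim(n-1)H$, where $H$ is Cartier and $H^n\ge2$.
\begin{itemize}
\item[(1)] Every smooth variety $X$ with a crepant birational morphism $X\to Y$ is uniformly rational. The morphism need not be projective or even proper.
\item[(2)] If $Y$ is nodal, its big resolution is uniformly rational.
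\end{itemize}
\end{theorem}

\begin{proof}
Let $Y'\to Y$ be any projective crepant birational morphism with $Y'$ $\QQ$-factorial and terminal. Apply Proposition \ref{pMMP} to $Y'$, obtaining $Y'\to V$. In case (iii) the degree of $V$ is at least $2$. In all three cases, the smooth locus of $V$ is uniformly rational, and the blow-up of any node of $V$ is uniformly rational along its exceptional divisor. This follows from Example \ref{eKnown} in case (i), from Lemma \ref{lQuadric} and Proposition \ref{pSplit} in case (ii), and from Proposition \ref{pDelPezzo} in case (iii). Since $Y'\to V$ is a sequence of blow-ups of smooth points, both statements also hold for $Y'$.

(1) Let $U\subset X$ be an affine open set. It suffices to embed $U$ as an open subset in some $Y'$ as above. Choose a smooth projective $W\supset U$ on which the map to $Y$ extends to a morphism $h$. Then $K_W=h^*K_Y+F$, where $F$ is effective, exceptional and disjoint from $U$.

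Run a minimal model program with scaling for $W$ over $Y$. It terminates by \cite{BCHM10}. Every contracted curve is negative on the transform of $F$, so it lies in that transform and misses $U$. Hence $U$ remains an open subset at each step. At the end the transform of $F$ is nef over $Y$, so it is zero by the negativity lemma. The end product is the required $Y'$.

(2) Take for $Y'\to Y$ a small $\QQ$-factorialization. The analytic local class group of a node $p$ is trivial for $n\ge4$ and is $\ZZ$ for $n=3$. So over $p$ the morphism $Y'\to Y$ is either an isomorphism or one of the two small resolutions of a threefold node. The first case was treated above. In the second, $\Bl_pY$ is locally over $Y$ the blow-up of a smooth curve in the smooth locus of $Y'$, and Proposition \ref{pBlowup} applies.
\end{proof}

For example, nodal quartic double solids with at least eleven nodes are rational \cite{CPS19}. So their big resolutions and all their small algebraic resolutions are uniformly rational. In (1) one cannot allow $X$ to be a Moishezon manifold: the small resolution of a one-nodal cubic threefold has no algebraic charts along its exceptional curve \cite[Section 3]{BB14}.

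For smooth varieties the condition on $H^n$ almost disappears.

\begin{theorem}\label{tSpin}
Every smooth projective rational threefold whose canonical class is divisible by $2$ is uniformly rational.

More generally, let $X$ be a smooth projective rational $n$-fold whose canonical class is divisible by $n-1$. Then $X$ is uniformly rational, except possibly if $n\ge4$ and $X$ is obtained by blowing up points on a smooth sextic in $\PP(1^n,2,3)$.
\end{theorem}

\begin{proof}
The variety $V$ of Proposition \ref{pMMP} is now smooth. As above, it is uniformly rational unless it is a del Pezzo variety of degree $1$. For $n=3$, smooth del Pezzo varieties of degree $1$ are irrational by Grinenko's theorem \cite{Gri04}, so they do not occur.
\end{proof}

\section{Fano threefolds}\label{sFano}

Theorem \ref{tSpin} covers the rational Fano threefolds of even index. For the others we combine Lemma \ref{lQuadric} with classical Sarkisov links.

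\subsection{Prime Fano threefolds}

Let $X$ be a smooth Fano threefold with $\Pic X=\ZZ H$, where $H=-K_X$, of genus $g\in\{7,9,10,12\}$. It is an intersection of quadrics in $\PP^{g+1}$, and it contains no surface of degree at most $2$. Its lines form a family of dimension one. Only finitely many of them pass through a given point $x$, since otherwise $X\cap T_xX$ would contain a plane or a quadric surface.

Let $Z\subset X$ be a line if $g\ge9$. If $g=7$, let $Z$ be a smooth conic meeting only finitely many lines. We use the following theorem of Iskovskikh and Takeuchi; see \cite[Sections 4.3, 4.4]{IP99} and \cite{Pro25}. The anticanonical morphism of $\Bl_ZX$, which is the projection from the span $\langle Z\rangle$, is small. Its flop is the blow-up of a smooth curve in a quadric, in $\PP^3$, in a quadric, or in the quintic del Pezzo threefold, for $g=7,9,10,12$ respectively. These four targets are smooth.

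\begin{proposition}\label{pPrime}
Such a threefold $X$ is uniformly rational.
\end{proposition}

\begin{proof}
The flop above is uniformly rational by Propositions \ref{pBlowup} and \ref{pDelPezzo}. Given $x\in X$, it therefore suffices to choose $Z\not\ni x$ so that no flopping curve passes through $x$.

The image $\Gamma\subset X$ of such a curve lies in $X\cap\langle Z,x\rangle$. This is an intersection of quadrics with no surface component. So $\Gamma$ is a line meeting $Z$, or else $g=7$ and $\Gamma$ is a conic meeting $Z$ in a scheme of length $2$.

If $g\ge9$, smallness shows that each line meets only finitely many other lines. We can thus take $Z$ disjoint from all lines through $x$.

Let $g=7$. The conics on $X$ are parametrized by an irreducible surface \cite[Theorem 1.1.1]{KPS18}, and they cover $X$. A general conic $Z$ is smooth and free. So it misses $x$ and the lines through $x$, and it meets only finitely many lines. The conics through $x$ form a family of dimension at most one. It remains to show that each smooth conic $\Gamma$ meets only finitely many smooth conics in length $2$.

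Suppose not. Let $E\subset\Bl_\Gamma X$ be the exceptional divisor. The system $|-K|=|H-E|$ is free, because $X\cap\langle\Gamma\rangle=\Gamma$ as schemes. The strict transforms $\gamma$ of the conics in question satisfy $H\gamma=E\gamma=2$, and they sweep out a prime divisor $D$ contracted by $|H-E|$. We have
\[
H^3=12,\qquad H^2E=0,\qquad HE^2=-2,\qquad E^3=0.
\]
Hence $(H-E)^2H=10$ and $(H-E)^2E=4$. From $(H-E)^2D=0$ we get $D\sim m(2H-5E)$ with an integer $m\ge1$. Thus $D\gamma=-6m$.

Since $(H-E)HD=14m\neq0$, the image of $D$ is a curve. A general member of $|H-E|$ is then a smooth surface with trivial canonical class, on which $D$ cuts a reduced divisor containing some $\gamma$. On this surface $\gamma^2=-2$, so $D\gamma\ge-2$. This is a contradiction.
\end{proof}

\subsection{The general case}

\begin{theorem}\label{tFano}
Let $X$ be a smooth Fano threefold which is not a prime Fano threefold of genus $4$ or $6$. Then $X$ is uniformly rational if and only if it is rational.
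\end{theorem}

\begin{proof}
Let $X$ be rational. By Proposition \ref{pBlowup} we may assume that $X$ is not the blow-up of a smooth curve on another smooth Fano threefold. By the tables of Mori and Mukai \cite{MM81}, whose numbering we use, this reduction never leads to a prime Fano threefold of index one.

Suppose the Picard number is one. The quadric is homogeneous, and even index is covered by Theorem \ref{tSpin}. In index one, all members of genus $2,3,5,8$ are irrational \cite[Section 12.2]{IP99}. Proposition \ref{pPrime} covers the remaining genera.

For larger Picard number there are thirteen families left \cite{MM81}. The members of 2-2, 2-6, 2-8 and 3-1 are irrational \cite{Bea77,AB92}. The members of 2-24, 2-32, 2-34, 2-35, 2-36, 3-27 and 3-31 are $\PP^1$-bundles over $\PP^2$ or $\PP^1\times\PP^1$. A member of 2-18 is a double cover of $\PP^1\times\PP^2$ branched in bidegree $(2,2)$. It is a smooth quadric bundle over $\PP^1$, so Lemma \ref{lQuadric} applies.

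A member of 3-2 lies in $\PP(\OO\oplus\OO(-1,-1)^{\oplus2})$ over $\PP^1_u\times\PP^1_v$. In fiber coordinates $w,x,y$ its equation is
\[
A\,w^2+w\,(Bx+B'y)+q_v(x,y)=0.
\]
Here $A$ has bidegree $(2,3)$, the forms $B,B'$ have bidegree $(1,2)$, and $q_v$ is quadratic in $x,y$ and linear in $v$. The divisor $w=0$ on $X$ is irreducible, so $q_v(x,y)=0$ is a smooth curve in $\PP^1\times\PP^1$. Put $z_i=u_iw$. The equation becomes a quadratic form in $z_0,z_1,x,y$ with coefficients depending on $v$. This exhibits $X$ as the blow-up of a smooth quadric bundle over $\PP^1_v$ in the smooth curve $z_0=z_1=q_v=0$. We conclude by Lemma \ref{lQuadric} and Proposition \ref{pSplit}.
\end{proof}

\end{document}
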